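\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\np}{{\rm NP}}
\newcommand{\thetatwo}{\ensuremath{\Theta_2^p}}
\newcommand{\deltatwo}{\ensuremath{\Delta_2^p}}
\newcommand{\score}{\mathrm{score}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}{\hfill$\Box$\bigskip}

\newcommand{\prob}[3]{
\begin{description}
  \item[Name:] #1
  \item[Given:] #2
  \item[Question:] #3
\end{description}}

\title{High-Multiplicity Kemeny Winners in One Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An election can be stored by writing each distinct vote once, together with a binary count of the voters who cast it. Fitzsimmons and Hemaspaandra proved that deciding whether a candidate is a Kemeny winner of such an election is \deltatwo-complete, and that the same holds for weighted voters. Their lower bound is a chain of four reductions through weighted vertex cover and feedback arc set problems. We replace the chain by one reduction from satisfiability. The candidates are the literals and the clauses of a formula, and correctness comes down to one inequality. The only result that we use without proof is the Cook--Levin theorem.
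\end{abstract}

\section{Introduction}

The Kemeny rule~\cite{Kem59} combines the rankings of a group of voters into a ranking that disagrees with them as little as possible. Deciding whether a candidate wins under this rule is \np-hard~\cite{BTT89}, and Hemaspaandra, Spakowski, and Vogel~\cite{HSV05} showed that it is \thetatwo-complete when the voters are listed one by one. For votes that come with binary counts, they noted a \deltatwo\ upper bound and asked for the exact complexity.

Fitzsimmons and Hemaspaandra~\cite{FH19} answered this question by proving \deltatwo-completeness. This is the theorem that we reprove. (Their paper also gives algorithms for control, manipulation, and scheduling, which are independent of it.) Their proof begins with the problem of comparing the optimal satisfying assignments of two formulas. From there it passes to comparing the minimum-weight vertex covers of two graphs, to membership in a minimum-weight vertex cover, to a membership problem for minimum-weight feedback arc sets, and at last to elections. The steps draw on proofs in~\cite{Kar72} and~\cite{HSV05}.

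We go from a single formula straight to an election, and need none of the three intermediate problems (see Section~\ref{sec:reduction}). A ranking makes a literal true by placing it above its negation. A clause earns a bonus by standing below one of its literals and above the negation of that literal. We keep different variables apart, so that no clause can earn the bonus twice. A consensus then spells out the largest satisfying assignment, and its top candidate reveals the least significant bit of that assignment.

The ingredients have a history. The starting problem is due to Krentel~\cite{Kre88}, and the way we turn arcs into votes is due to McGarvey~\cite{McG53}; we include proofs of both. Lining up variable gadgets and rewarding a clause candidate for entering one that satisfies it is Conitzer's idea~\cite{Con06}. His reduction, for the Slater rule, uses six blocks of candidates per variable. Lampis~\cite{Lam22} added a small reward for true variables and obtained \thetatwo-completeness of the Slater winner problem. Closest to our construction is a four-candidate gadget that Fitzsimmons and Hemaspaandra~\cite{FH21} use, alongside Conitzer's gadgets, to let a Slater manipulator set a variable. It contains the two-arc path from a literal through a clause to the opposite literal, and their reduction also reads the winner off the first variable. Our contribution is to observe that, when arcs may have different weights or be absent, this path does the job with no auxiliary candidates and no blocks, and that this gives a short proof of the \deltatwo\ lower bound.

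Recently, Peters~\cite{Pet26} and Madarasi~\cite{Mad26} proved that Kemeny aggregation is \np-hard for three voters, and Madarasi also proved that the three-voter winner problem is \thetatwo-complete. These results address a different restriction, use larger gadgets, and do not give \deltatwo-hardness.

\section{Preliminaries}

A \emph{ranking} is a strict linear order on a finite set $C$ of candidates. An election in \emph{high-multiplicity representation} consists of $C$ and a list $V$ of distinct rankings, the \emph{votes}, each with a positive count written in binary. The \emph{distance} between two rankings is the number of unordered pairs of candidates on which they differ. The distance from a ranking to $V$ is the sum of its distances to the votes, each multiplied by the count of that vote. A ranking at minimum distance from $V$ is a \emph{Kemeny consensus}.

\prob{Kemeny-High-Multiplicity-Winner}
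{A candidate set $C$, votes $V$ with binary counts, and $p \in C$.}
{Does some Kemeny consensus of $(C,V)$ put $p$ first?}

In Kemeny-Weighted-Winner the counts are called weights and the votes need not be distinct. Merging equal votes and adding their weights changes no distance, so the two problems are polynomial-time equivalent.

\subsection{Elections from Weighted Arcs}

Let $G$ be a loopless digraph on $C$ whose arcs have positive integer weights, written in binary. A ranking $>$ \emph{respects} the arc $a \to b$ if $a > b$. We write $\score(>)$ for the total weight of the arcs that it respects.

\begin{lemma}[McGarvey~\cite{McG53}]\label{l:votes}
Given $G$, we can compute in polynomial time an election in high-multiplicity representation whose Kemeny consensuses are exactly the rankings of maximum score.
\end{lemma}

\begin{proofs}
For each arc $a \to b$, of weight $w$, list the other candidates as $r_1, \ldots, r_k$ and create the two votes
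\[
a > b > r_1 > \cdots > r_k \qquad\mbox{and}\qquad r_k > \cdots > r_1 > a > b,
\]
each with count $w$. Merge equal votes at the end. The two displayed votes differ on every pair except $\{a,b\}$. So the distances from a ranking to these two votes add up to $\binom{\|C\|}{2} - 1$ if it respects the arc, and to $\binom{\|C\|}{2} + 1$ if it does not. Hence the distance from $>$ to the whole electorate is a constant minus $2\,\score(>)$.
\end{proofs}

\subsection{Computational Complexity}

A language is in \deltatwo\ if a deterministic polynomial-time machine with a SAT oracle decides it, and in \thetatwo\ if logarithmically many queries suffice. All reductions are polynomial-time many-one.

We identify an assignment $(\alpha_1, \ldots, \alpha_n) \in \{0,1\}^n$ to the variables $x_1, \ldots, x_n$ with the integer $\alpha = \sum_{i=1}^n 2^{i-1}\alpha_i$. Thus $0 \le \alpha < 2^n$, and $\alpha$ is odd exactly when $x_1$ is true. We start from the following standard fact, whose short proof is recalled in the appendix.

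\begin{lemma}[Krentel~\cite{Kre88}]\label{l:krentel}
For each $L \in \deltatwo$ there is a polynomial-time function that maps each string $z$ to a satisfiable cnf formula $\phi(x_1, \ldots, x_n)$, $n \ge 1$, such that $z \in L$ if and only if the largest satisfying assignment of $\phi$ is odd.
\end{lemma}

\section{Assignments as Rankings}\label{sec:reduction}

Let $\phi(x_1, \ldots, x_n)$ be a satisfiable cnf formula. We regard each clause as a set of literals, and we delete every clause that contains both a literal $\ell$ and its negation $\overline{\ell}$. This does not change the satisfying assignments. Let $m$ be the number of remaining clauses and let $s$ be the sum of their sizes.

The vertices of the digraph $G_\phi$ are the $2n$ literals and the $m$ clauses. There are three kinds of arcs.
\begin{enumerate}
\item \emph{Variable arcs.} For each $i$, the arc $x_i \to \overline{x_i}$, of weight $2^{i-1}$.
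\item \emph{Clause arcs.} For each clause $c$ and each $\ell \in c$, the two arcs $\ell \to c \to \overline{\ell}$, each of weight $2^n$.
\item \emph{Separating arcs.} For each $i < n$, the four arcs from $\{x_i, \overline{x_i}\}$ to $\{x_{i+1}, \overline{x_{i+1}}\}$, each of weight $W = (2s+1)2^n$.
\end{enumerate}

A ranking \emph{encodes} the assignment in which a literal is true if and only if it is ranked above its negation. A clause $c$ is \emph{happy} in the ranking if $\ell > c > \overline{\ell}$ for some $\ell \in c$. Note that a happy clause is satisfied by the encoded assignment.

For example, take the clauses $c = x_1 \vee x_2$ and $d = \overline{x_1} \vee \overline{x_2}$. The rankings
\[
x_1 > c > \overline{x_1} > \overline{x_2} > d > x_2
\qquad\mbox{and}\qquad
\overline{x_1} > d > x_1 > x_2 > c > \overline{x_2}
\]
encode the two satisfying assignments, $1$ and $2$. Each respects all separating arcs and three of the four arcs at each clause. The variable arcs add $1$ to the first score and $2$ to the second, so the larger assignment scores higher. We now prove the general statement.

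\begin{lemma}\label{l:main}
Let $\alpha^*$ be the largest satisfying assignment of $\phi$. Every ranking of maximum score for $G_\phi$ puts $x_1$ first if $\alpha^*$ is odd, and puts $\overline{x_1}$ first if $\alpha^*$ is even.
\end{lemma}

\begin{proofs}
Call a ranking \emph{separated} if it respects all separating arcs, that is, if its literals appear in the order
\[
\{x_1, \overline{x_1}\} > \{x_2, \overline{x_2}\} > \cdots > \{x_n, \overline{x_n}\}.
\]
Such rankings exist, and the variable and clause arcs together weigh only $W - 1$. So every ranking of maximum score is separated.

Consider a separated ranking, a clause $c$, and a literal $\ell \in c$. Of the two arcs $\ell \to c \to \overline{\ell}$, the ranking respects both if $\ell > c > \overline{\ell}$, neither if $\overline{\ell} > c > \ell$, and exactly one if $c$ is not between $\ell$ and $\overline{\ell}$. By separation, $c$ lies between the two literals of at most one variable, and the literals in $c$ belong to distinct variables. So the ranking respects exactly $\|c\| + 1$ of the arcs at $c$ if $c$ is happy, and at most $\|c\|$ otherwise.

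Let $K = 4(n-1)W + 2^n s$. Adding up the three kinds of arcs, we find that a separated ranking that encodes $\alpha$ and has $h$ happy clauses satisfies
\begin{equation}\label{e:score}
\score(>) \;\le\; K + 2^n h + \alpha, \qquad \mbox{with equality if } h = m.
\end{equation}

Now arrange the literals in the separated order that encodes $\alpha^*$. For each clause, pick a true literal in it and insert the clause anywhere between that literal and its negation. All clauses are happy, so this ranking has score $K + 2^n m + \alpha^*$.

By~(\ref{e:score}), any ranking of maximum score therefore has $2^n h + \alpha \ge 2^n m + \alpha^*$. Since $h \le m$ and $\alpha < 2^n$, this forces $h = m$ and $\alpha \ge \alpha^*$. All clauses are happy, so $\alpha$ satisfies $\phi$, and hence $\alpha = \alpha^*$. A happy clause has a literal above it, so the first candidate is a literal. By separation it is the higher of $x_1$ and $\overline{x_1}$, which is the one that $\alpha^*$ makes true.
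\end{proofs}

The theorem follows.

\begin{theorem}[Fitzsimmons and Hemaspaandra~\cite{FH19}]\label{t:main}
Both Kemeny-High-Multiplicity-Winner and Kemeny-Weighted-Winner are complete for \deltatwo.
\end{theorem}

\begin{proofs}
It suffices to treat the first problem. Whether some ranking has distance at most $k$ from $V$ is an \np\ question, and it remains one if the ranking must put $p$ first. Every distance is at most $\binom{\|C\|}{2}$ times the sum of the counts, so binary search finds the minimum distance with polynomially many queries. One more query decides whether a ranking with $p$ first attains it. Thus the problem is in \deltatwo.

For hardness, let $L \in \deltatwo$. Given $z$, compute the formula $\phi$ of Lemma~\ref{l:krentel}, apply Lemma~\ref{l:votes} to $G_\phi$, and let $p = x_1$. The weights have polynomially many bits, so this takes polynomial time. By Lemma~\ref{l:main}, $p$ is a Kemeny winner if and only if the largest satisfying assignment of $\phi$ is odd, which holds if and only if $z \in L$.
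\end{proofs}

Each election that we construct has exactly one winner. So the same reduction shows that it is \deltatwo-hard to decide whether $p$ is the unique Kemeny winner.

\section{Conclusions and Future Work}

A Kemeny election can simulate a cnf formula with one candidate for each literal and one for each clause. Binary counts are needed only to give the variables their place values, and to let the other arcs outweigh those values. Fitzsimmons and Hemaspaandra~\cite{FH19} also ask for the complexity of the Dodgson and Young winner problems in high-multiplicity representation. Our argument does not apply to those rules, since their outcomes are not determined by pairwise margins. It would be interesting to know whether they admit an equally direct encoding of assignments.

\appendix

\section{Appendix}

\subsection{Proof of Lemma~\ref{l:krentel}}

The argument is Krentel's~\cite{Kre88}. It uses the Cook--Levin theorem~\cite{Coo71} in the following form. Fix a polynomial-time predicate $R$. Given a string $z$ and a number $r$ in unary, we can compute in polynomial time a cnf formula with $r$ designated variables, such that an assignment $\tau$ to these variables extends to a satisfying assignment if and only if $R(z,\tau)$ holds.

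Let $M$ decide $L$ in polynomial time with a SAT oracle. By adding a clock and dummy queries, we may assume that on input $z$, whatever answers it receives, $M$ asks exactly $q$ queries and halts within $t$ steps, where $q$ and $t$ are polynomials in $|z|$.

A \emph{transcript} consists of answer bits $a = a_1 \cdots a_q$, strings $y_1, \ldots, y_q \in \{0,1\}^t$, and an output bit $b$. It is \emph{valid} if the following two conditions hold for the run of $M$ on $z$ with answers $a$.
\begin{enumerate}
\item Whenever $a_j = 1$, the $j$th query is satisfied by assigning the initial bits of $y_j$ to its variables.
\item $b = 1$ if and only if the run accepts.
\end{enumerate}
Validity can be tested in polynomial time, and the string $a^*$ of correct oracle answers belongs to a valid transcript.

Suppose that a valid transcript has $a \ne a^*$, and let $j$ be the first position where they differ. The two runs ask the same $j$th query. If $a_j = 1$, that query is satisfiable and so $a^*_j = 1$, a contradiction. Thus $a_j = 0$ and $a^*_j = 1$. It follows that $a^*$ is the lexicographically largest answer string of any valid transcript.

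Let $\phi$ be the Cook--Levin formula for validity; it is satisfiable. Number its variables so that $a_1, \ldots, a_q$ are $x_n, \ldots, x_{n-q+1}$, in this order, and $b$ is $x_1$. The answer bits are the most significant bits, so the largest satisfying assignment of $\phi$ has answer string $a^*$. Its output bit $x_1$ is therefore $1$ if and only if $z \in L$.\hfill$\Box$

\end{document}
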